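\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,stmaryrd,bm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Af}{\mathbf{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\II}{\mathbb{I}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
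\newcommand{\cX}{\mathcal{X}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Db}{\mathbf{D}^{\mathrm{b}}}
\newcommand{\Rd}{\mathbf{R}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Kir}{Kir}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\rk}{rk}

\title[O'Grady's resolutions in arbitrary multiplicity]{O'Grady's resolutions in arbitrary multiplicity: \\ exceptional divisors and categorical crepancy}
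\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M(m\vv_0)$ be a moduli space of semistable sheaves on a K3 or abelian surface, with $\vv_0$ any primitive Mukai vector of positive square and $m\ge 2$ any multiplicity. We show that Kirwan's blow-ups turn it into a smooth orbifold, and we describe every exceptional divisor globally. This extends a theorem of Martinelli for the vector $2(1,0,1-n)$. We then prove that, for $n\ge3$, the derived categories of O'Grady's resolutions of $M(2(1,0,1-n))$ contain no strongly crepant categorical resolution, and we obtain a similar statement for every even $m$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation}
Let $X$ be a complex projective K3 or abelian surface. Let $\vv=m\vv_0$ be a Mukai vector, with $\vv_0$ primitive, $\vv_0^2\ge 2$ and $m\ge 2$. For a generic polarisation, the moduli space $M(\vv)$ of semistable sheaves is a singular symplectic variety. It has a crepant resolution exactly when $(m,\vv_0^2)=(2,2)$ \cite{OG,LS,KLS}.

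Kuznetsov \cite{Kuz} introduced a substitute: one takes any resolution $\pi\colon Y\to M(\vv)$ and looks for a subcategory of $\Db(Y)$ that behaves like the derived category of a crepant resolution. Following Abuaf, Martinelli raised the next problem.

\begin{question}[{\cite[Question 1.1]{Mar}}]\label{q}
For $(m,\vv_0^2)\ne(2,2)$, can $M(\vv)$ be resolved crepantly in the categorical sense?
\end{question}

Crepancy comes in a weak and a strong form. Only the strong one forces the Serre functor to be a shift, as one wants for a non-commutative hyper-K\"ahler manifold. P\u{a}durariu and Toda \cite{PT} constructed a twisted analogue, whose Serre functor they prove to be trivial \'etale locally; being twisted, it does not come with an embedding of $\mathrm{Perf}(M(\vv))$. Kuznetsov's own constructions take as input a resolution and the global geometry of its exceptional locus.

\subsection*{O'Grady's examples}
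For $X$ a K3 surface and $M_n=M(2(1,0,1-n))$, $n\ge3$, O'Grady \cite{OG,OGI} constructed a resolution $\widehat M_n$ and contracted it to a smaller one, $\widetilde M_n$. The first two of his three blow-ups are those of Kirwan's procedure \cite{Kir} and give an orbifold; the third removes the quotient singularities. Choy and Kiem studied the exceptional divisors, also for abelian surfaces \cite{CK1,CK2}.

The main theorem of \cite{Mar} describes the divisor $\widehat\Sigma\subset\widehat M_n$ that dominates the singular locus. On the blow-up of $X^{[n]}\times X^{[n]}$ along the diagonal there is a vector bundle $V$, due to Markman \cite{Mark}. If $\II\subset\PP(V)\times\PP(V^\vee)$ is the relative incidence divisor, and $\widehat\II$ its blow-up along the fixed locus of the natural involution, then $\widehat\Sigma\simeq\widehat\II/\bm\mu_2$. We know of no such description for $m\ge3$. There, the stable summands of a polystable sheaf themselves move in singular moduli spaces, and the number of blow-ups grows with $m$.

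\subsection*{Results}
We treat all $\vv_0$, all $m$ and all the divisors of Kirwan's procedure. A polystable sheaf with Mukai vector $\vv$ has the form $\bigoplus_{i=1}^sF_i\otimes W_i$, where the $F_i$ are stable and pairwise non-isomorphic, $\vv(F_i)=d_i\vv_0$ and $W_i=\CC^{e_i}$. The unordered list $\tau$ of the pairs $(d_i,e_i)$ is its \emph{type}. The sheaves of type $\tau$ form a stratum $M_\tau\subset M(\vv)$ of codimension
\[
c_\tau=\Bigl(m^2-\sum d_i^2\Bigr)\vv_0^2-2(s-1).
\]
Set $G_\tau=\bigl(\prod\GL(W_i)\bigr)/\CC^\times$ and $|\tau|=\dim G_\tau$. Let $\Gamma_\tau$ be the group of permutations of the indices that preserve the pairs $(d_i,e_i)$. To each singular stratum, that is, to each $\tau$ with $|\tau|>0$, we attach three objects.

\begin{itemize}
\item A smooth orbifold $\cX_\tau$, which compactifies the space of tuples $(F_1,\dots,F_s)$ by a simple normal crossing divisor $\partial$. It is obtained from $\prod M(d_i\vv_0)$ by blowing up, at the level of Quot schemes, the loci where $\bigoplus F_i\otimes W_i$ has a more degenerate type $\sigma$, in decreasing order of $|\sigma|$. If all $d_i$ equal $1$, it is Ulyanov's polydiagonal compactification \cite{Uly} of the configuration space of $s$ points on $M(\vv_0)$.
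\item The twisted sheaves $V_{ij}=\sExt^1_{\cX_\tau}(\cF_i,\cF_j)/\text{torsion}$, where the $\cF_i$ are the twisted universal families. We use $V_{ii}$ only when $e_i\ge2$.
\item A stack $\II_\tau$ over $\cX_\tau$. Let $C(V)$ be the zero locus of the moment map of $G_\tau$ in
\begin{equation}\label{eq:R}
R(V)=\bigoplus_{i\ne j}V_{ij}\otimes\Hom(W_i,W_j)\ \oplus\ \bigoplus_iV_{ii}\otimes\mathfrak{sl}(W_i).
\end{equation}
Then $\II_\tau$ is obtained by applying Kirwan's procedure to the fibres of $\PP(C(V))^{ss}$ and dividing by $G_\tau$. Its fibres are resolved projectivised quiver varieties.
\end{itemize}

\begin{theorem}\label{thm:main}
For every $\vv=m\vv_0$ as above, Kirwan's procedure gives a smooth Deligne--Mumford stack $\hM$, with abelian stabilisers and projective coarse space, and a morphism $\hM\to M(\vv)$ that is an isomorphism over the stable locus. The preimage of the singular locus is a simple normal crossing divisor, with one irreducible component $\cD_\tau$ for each type with $|\tau|>0$. Moreover:
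\begin{enumerate}
\item The $V_{ij}$ are locally free, and Serre duality gives $V_{ji}\simeq V_{ij}^\vee$. Hence $\II_\tau\to\cX_\tau$ is an \'etale locally trivial fibration.
\item There is an isomorphism $\cD_\tau\simeq[\II_\tau/\Gamma_\tau]$.
\item The normal bundle of $\cD_\tau$ is $\cO(-1)\otimes\cO(-\partial)$, where $\cO(-1)$ is the tautological line in $R(V)$. The $\cD_\sigma$ with $|\sigma|>|\tau|$ cut out on $\cD_\tau$ the preimage of $\partial$, and those with $|\sigma|<|\tau|$ cut out the exceptional divisors of the fibres.
\item $K_{\hM}=\sum_\tau(c_\tau-1)\cD_\tau$.
\end{enumerate}
\end{theorem}

For $m=2$, the sheaf $V_{12}$ is Markman's bundle on the blow-up of $M(\vv_0)^2$ along the diagonal. Defining $\II$ and $\widehat\II$ from it as before, we get \cite[Theorem 1.2]{Mar} for every $\vv_0$ and both kinds of surface.

\begin{corollary}\label{cor:two}
Let $m=2$, and let $\widehat M$ be the blow-up of the coarse space of $\hM$ along its reduced singular locus. Then $\widehat M$ is smooth, and the exceptional divisor that dominates the singular locus of $M(2\vv_0)$ is isomorphic to $\widehat\II/\bm\mu_2$.
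\end{corollary}

The group $\Gamma_\tau$ in Theorem \ref{thm:main} records the monodromy of the exceptional fibres. Our second theorem shows that this monodromy is an obstruction in Question \ref{q}.

\begin{theorem}\label{thm:cat}
Let $m$ be even, with $(m,\vv_0^2)\neq(2,2)$, and let $\tau=\{(\frac m2,1),(\frac m2,1)\}$. Let $\pi\colon Y\to M(\vv)$ be a projective resolution that coincides with the blow-up of $M_\tau$ near the generic point of $M_\tau$. Then no admissible subcategory of $\Db(Y)$ that contains $\cO_Y$ and is stable under tensoring with $\pi^*\mathrm{Perf}(M(\vv))$ has Serre functor $[\dim Y]$.

In particular, for $n\ge3$, neither $\Db(\widehat M_n)$ nor $\Db(\widetilde M_n)$ contains a strongly crepant categorical resolution of $M_n$.
\end{theorem}

The subcategory is not assumed to come from a Lefschetz decomposition or from a tilting bundle. Still, Theorem \ref{thm:cat} does not settle Question \ref{q} in full: it leaves out odd $m$, resolutions with further blow-ups over the generic point of $M_\tau$, and weak crepancy. Note also that for $m\ge3$ we stop at the orbifold $\hM$. Since its stabilisers are abelian, Bergh's algorithm \cite{Ber} produces from it a resolution with smooth coarse space, but we do not describe the divisors that this adds.

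\subsection*{Plan of the paper}
Section \ref{sec:moduli} recalls the local structure of the Quot scheme. In Section \ref{sec:kirwan} we prove that this structure survives each blow-up, which gives the smoothness of $\hM$, and we construct $\cX_\tau$. Partial desingularisations of hyper-K\"ahler quotients were considered earlier in \cite{JKK}; we present blow-ups as torus quotients, as in \cite{Wlo}.

Section \ref{sec:markman} computes the normal cones to the centres. From \cite{CK1,Mar} we take the idea of comparing them with relative Ext-sheaves on the Quot scheme. Theorem \ref{thm:main} and Corollary \ref{cor:two} are proved in Section \ref{sec:global}, and Theorem \ref{thm:cat} in Section \ref{sec:cat}. The latter proof depends on a statement about graded Euler forms, established in the Appendix.

\subsection*{Notation and conventions}
The base field is $\CC$. Projective bundles parametrise lines. We write $Y\sslash G$ for a good quotient and $[Y/G]$ for a quotient stack. A $G$-morphism is \emph{strongly \'etale} if it is the base change of an \'etale morphism between the good quotients. The subscript $\tf$ denotes the quotient by torsion, and $\sExt^p_P$ denotes relative Ext along $P\times X\to P$. Pullbacks and tensor products of complexes are derived.

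\section{Moduli spaces on a K3 or abelian surface}\label{sec:moduli}

In this section we fix the setting and collect the known results on which we rely.

\subsection{The construction}
Our assumptions are those of \cite[Section 2]{KLS}. The vector $\vv_0=(r_0,c_0,a_0)$ is primitive with $\vv_0^2\ge2$, and either $r_0>0$, or $r_0=0$, $c_0$ is effective and $a_0\ne0$. The polarisation is $\vv$-generic. For $d\le m$, the stable factors of a semistable sheaf with vector $d\vv_0$ then have Mukai vectors in $\mathbb N\vv_0$. Moreover $M(d\vv_0)$ is irreducible of dimension $2+d^2\vv_0^2$, and its general point is stable \cite[Theorem 4.4]{KLS}. Thus every list $\tau$ with $\sum d_ie_i=m$ occurs as a type.

Fix $\nu\gg0$, and let $N=\chi(F(\nu))$ for $\vv(F)=\vv$. Let $Q(d)$ be the scheme of semistable quotients $\cO(-\nu)^{\oplus dN/m}\to F$ with $\vv(F)=d\vv_0$ that induce an isomorphism on global sections after twisting by $\cO(\nu)$. With $Q=Q(m)$ and $G=\PGL(N)$, we have $M(\vv)=Q\sslash G$.

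Given $\tau$, set $N_i=d_iN/m$ and write $\CC^N=\bigoplus\CC^{N_i}\otimes W_i$. This embeds $G_\tau$ in $G$, and the conjugacy class of the subgroup determines $\tau$. Its normaliser is $\Nm_\tau=\Nm_\tau^0\rtimes\Gamma_\tau$, where
\[
\Nm_\tau^0/G_\tau=L_\tau:=\prod\PGL(N_i).
\]
Decomposing an invariant quotient into isotypic components, we find the fixed scheme
\begin{equation}\label{eq:fixed}
Q^{G_\tau}=\prod Q(d_i).
\end{equation}

\subsection{Local structure}
Take vector spaces $V_{ij}$ of dimension $d_id_j\vv_0^2+2\delta_{ij}$, with perfect skew-symmetric pairings $V_{ij}\times V_{ji}\to\CC$. Formula \eqref{eq:R} then defines a symplectic representation $R_\tau$ of $G_\tau$ without non-zero invariants. The zero scheme $C_\tau\subset R_\tau$ of the moment map is a normal irreducible cone \cite[Section 3]{KLS}. We denote by $C_\tau^\circ$ the open subset where some invariant of positive degree is non-zero.

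\begin{definition}\label{def:chart}
Let $Y$ be a $G$-variety with a good quotient, and $t\colon Y\to\Af^p$ an invariant morphism. We say that $(Y,t)$ is \emph{of quiver type} if for every closed orbit there are a type $\tau$, a smooth variety $B$ with trivial action, and strongly \'etale morphisms
\[
Y\longleftarrow Y'\longrightarrow(G\times^{G_\tau}C_\tau)\times B
\]
such that some point of $Y'$ maps both to the given orbit and to $\{[1,0]\}\times B$, and such that $t$ is pulled back, on $Y'$, from a smooth morphism $B\to\Af^p$. Such a diagram is a \emph{chart of type $\tau$}. If $p=0$, we omit $t$.
\end{definition}

Charts preserve stabilisers, and their images cover $Y$.

\begin{proposition}\label{prop:local}
\begin{enumerate}
\item The scheme $Q$ is of quiver type. At a polystable sheaf $F=\bigoplus F_i\otimes W_i$, the tangent cone of a Luna slice is
\[
C_\tau\times\bigoplus V_{ii}\ \subset\ R_\tau\oplus\bigoplus V_{ii}=\Ext^1(F,F),
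\]
where $V_{ij}=\Ext^1(F_i,F_j)$ with the Serre pairings.
\item Each $G\times^{G_\tau}C_\tau$ is of quiver type.
\end{enumerate}
\end{proposition}
\begin{proof}
The existence of charts in (1) is the \'etale local structure theorem that follows from the formality of $\Rd\Hom(F,F)$; see \cite[Section 5]{Dav}, and \cite{AS,BZ,BMM}. The tangent cone is the zero locus of the Yoneda square, computed in \cite[Sections 2 and 3]{KLS}.

For (2), choose a chart of $Q$ of type $\tau$. Taking fibre products with the other charts of $Q$, we see that its image in $G\times^{G_\tau}C_\tau$ is of quiver type. This image is a saturated neighbourhood of the zero section, and a dilation moves any closed orbit into it.
\end{proof}

Applied with $d$ in place of $m$, the proposition shows that $Q(d)$ is normal. It is connected because $M(d\vv_0)$ is, so it is integral.

\section{The desingularisation procedure}\label{sec:kirwan}

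We now define $\hM$, prove that it is smooth, and identify the centres of the blow-ups.

\subsection{Quotients and blow-ups}
Let a reductive group $G$ act on a variety $Y$ with a good quotient, and let $\cI$ be the ideal of an invariant closed subscheme $Z$. We denote by $\Bl^{ss}_ZY$ the open subset of $\mathbf{Proj}\bigoplus\cI^n$ where, locally over $Y\sslash G$, some invariant of positive degree is non-zero. It has the good quotient $\mathbf{Proj}\bigoplus(\cI^n)^G$, which is projective over $Y\sslash G$. Away from the exceptional divisor, $\Bl^{ss}_ZY$ consists of the points whose orbit closure misses $Z$.

\emph{Kirwan's procedure} \cite{Kir,ER} starts from $Y_\ell=Y$, where $\ell$ bounds the dimension of the stabilisers. For $k=\ell,\dots,1$ it sets $Y_{k-1}=\Bl^{ss}_{Z_k}Y_k$, where $Z_k$ is the reduced locus of points whose stabiliser has dimension at least $k$. We write $\Kir(Y)=Y_0$. All this commutes with strongly \'etale morphisms. For $Y=Q$ and $\ell=m^2-1$, we get varieties $Q_k$ and define
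\[
\hM=[Q_0/G].
\]

\subsection{Smoothness}
Blowing up creates disconnected stabilisers. To avoid them, we pass to the $\Gm$-torsor $Y^+\to\Bl^{ss}_ZY$ associated with the exceptional divisor. It is an open subset of $\mathbf{Spec}\,\cO_Y[t',\cI/t']$, and the function $t'$ cuts out the preimage of that divisor. Since each point of $Y^+$ has a non-vanishing invariant of positive degree, $\Gm$ acts on $Y^+\sslash G$ with finite stabilisers.

\begin{lemma}\label{lem:step}
Let $(Y,t)$ be of quiver type, with stabilisers of dimension at most $k$, where $k\ge1$. Let $Z$ be the reduced locus where the dimension is $k$. Then $(Y^+,(t,t'))$ is of quiver type, with stabilisers of dimension less than $k$.
\end{lemma}
\begin{proof}
A chart of type $\tau$ with $|\tau|<k$ misses $Z$. Over it, $Y^+=Y\times\Gm$, with $t'$ the coordinate on $\Gm$.

Suppose that $|\tau|=k$. As $G_\tau$ is connected and $R_\tau$ has no invariants, $Z$ is the zero section $G/G_\tau\times B$. The extended Rees algebra of a cone along its zero section is the polynomial ring in $t'$ over the coordinate ring of the cone. Hence $Y^+\to Y$ reads
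\begin{equation}\label{eq:step}
(G\times^{G_\tau}C_\tau^\circ)\times B\times\Af^1\longrightarrow(G\times^{G_\tau}C_\tau)\times B,\qquad([g,x],b,t')\longmapsto([g,t'x],b).
\end{equation}
The subset $C_\tau^\circ$ is saturated in $C_\tau$ and misses the origin. It remains to multiply the charts of Proposition \ref{prop:local}(2) by $B\times\Af^1$.
\end{proof}

Set $U_\ell=Q$ and $U_{k-1}=U_k^+$, and call $t_k$ the function $t'$ that appears at this step. By induction, $(U_k,(t_{k+1},\dots,t_\ell))$ is of quiver type, with stabilisers of dimension at most $k$. The torus $T_k=\Gm^{\ell-k}$ acts on $U_k$, and its stabilisers on $U_k\sslash G$ are finite.

\begin{lemma}\label{lem:torsor}
The variety $U_k$ is a $T_k$-torsor over $Q_k$. The $G$-stabiliser of a point of $U_k$ has finite index in that of its image.
\end{lemma}
\begin{proof}
Assume the first assertion for $k$, and let $u\in U_k$ lie over $y\in Q_k$. The action on the fibre gives a homomorphism $G_y\to T_k$ with kernel $G_u$. Its image fixes the class of $u$ in $U_k\sslash G$, so it is finite. This proves the second assertion, and shows that the centre in $U_k$ is the preimage of the centre in $Q_k$. On the blow-up of $U_k$, semistability for $G$ and for $G\times T_k$ agree by the Hilbert--Mumford criterion, because no non-trivial one-parameter subgroup of $T_k$ has a limit in $U_k\sslash G$. The first assertion follows for $k-1$.
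\end{proof}

\begin{proposition}\label{prop:smooth}
The stack $\hM$ is smooth and Deligne--Mumford, with abelian stabilisers and projective coarse space. The equations $t_k=0$ define smooth, possibly empty, divisors with normal crossings, and the complement of their union is the stable locus of $M(\vv)$.
\end{proposition}
\begin{proof}
All the charts of $U_0$ have the form $G\times B$. So $G$ acts freely, $U_0/G$ is a smooth variety, and $(t_1,\dots,t_\ell)\colon U_0/G\to\Af^\ell$ is smooth. By Lemma \ref{lem:torsor}, $\hM=[(U_0/G)/T_0]$, whose stabilisers are finite subgroups of $T_0$. The coarse space $Q_0\sslash G$ is projective over $M(\vv)$. Away from the exceptional divisors, step $k$ deletes the preimage of the strata with $|\tau|=k$, and does nothing else.
\end{proof}

\subsection{The centres}\label{sec:centres}
Fix a type $\tau$ with $k=|\tau|>0$. For $j\ge k$, let $P_j=Q_j^{G_\tau}$ be the fixed scheme, and set $P=P_k$. Since $G_\tau$ is connected, Lemma \ref{lem:torsor} shows that the preimage of $P_j$ in $U_j$ is $U_j^{G_\tau}$. We know $P_\ell$ from \eqref{eq:fixed}. Part (2) below is the analogue of Kirwan's description of the centres in the smooth case.

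\begin{lemma}\label{lem:centres}
\begin{enumerate}
\item For $j>k$, the scheme $P_j\cap Z_j$ is smooth. It is the closure of the locus of tuples for which $\bigoplus F_i\otimes W_i$ is polystable of a type $\sigma$ with $|\sigma|=j$. We have $P_{j-1}=\Bl^{ss}_{P_j\cap Z_j}P_j$, with semistability taken for $L_\tau$.
\item The variety $P$ is smooth and irreducible, and $L_\tau$ acts on it with finite stabilisers. The centre $Z_k$ is the disjoint union of the varieties $G\times^{\Nm_\tau}P$, over the types with $|\tau|=k$.
\item The equation $t_{k+1}\cdots t_\ell=0$ defines a simple normal crossing divisor $\partial\subset P$. Its complement parametrises the tuples of pairwise non-isomorphic stable quotients.
\end{enumerate}
\end{lemma}
\begin{proof}
We work on the torsors. In a chart of type $\sigma$ with $|\sigma|=j$, the variety $U_j$ is a cone over the centre $G/G_\sigma\times B$. Its $G_\tau$-fixed scheme is a cone over $(G/G_\sigma)^{G_\tau}\times B$. This base is smooth, and $(t_{j+1},\dots,t_\ell)$ is a smooth morphism on it. So it is the closure of its part outside the exceptional divisors, which is the locus in (1).

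By \eqref{eq:step}, the fixed scheme in $U_{j-1}$ is the product of $\Af^1$ and the $G$-semistable part of the fixed cone. Thus $P_{j-1}$ is the $G$-semistable part of the blow-up of $P_j$. A theorem of Luna \cite{Luna} says that $A^{G_\tau}\sslash\Nm_\tau\to A\sslash G$ is finite for every affine $G$-variety $A$. Taking for $A$ our cone, we see that on the fixed cone the invariants of positive degree for $G$ and for $L_\tau$ have the same zeros. This proves (1). By \eqref{eq:fixed}, all the $P_j$ are integral.

A point of $U_k$ fixed by $G_\tau$ lies in the centre, and its stabiliser is exactly $G_\tau$. It is therefore covered by a chart of type $\tau$, in which the centre is $G/G_\tau\times B$ and the fixed scheme is $\Nm_\tau/G_\tau\times B$. Statements (2) and (3) follow.
\end{proof}

We define $\cX_\tau=[P/L_\tau]$. By the lemma, it is a smooth irreducible Deligne--Mumford stack, whose coarse space is projective and birational over $\prod M(d_i\vv_0)$.

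\begin{remark}
If all $d_i$ equal $1$, then $L_\tau$ acts freely on $P_\ell$, with quotient $M(\vv_0)^s$. We blow up the strict transforms of all the polydiagonals, each after those that it contains. The result does not depend on the choice of such an order \cite[Theorem 1.3]{Li}, so it is the variety of \cite{Uly}.
\end{remark}

\section{Markman's bundles and the normal cones}\label{sec:markman}

Keep the notation of Section \ref{sec:centres}. In this section we compute the normal bundle and the normal cone to $Z_k$ along $P$. The morphism $P\to\prod Q(d_i)$ gives $P$-flat families $\cF_i$ on $P\times X$, and we set
\[
V_{ij}=\sExt^1_P(\cF_i,\cF_j)_\tf .
\]
These sheaves are equivariant for $\prod\GL(N_i)$, so they are twisted sheaves on $\cX_\tau$. For a sheaf with a linear action of $G_\tau$, we call \emph{moving part} the sum of the non-trivial isotypic components. If $\cF=\bigoplus\cF_i\otimes W_i$, then $R(V)$ is the moving part of $\sExt^1_P(\cF,\cF)_\tf$. In particular, it is $\Nm_\tau$-equivariant.

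\subsection{Computation of the normal bundle}
The conormal sheaf to $Z_k$ in $Q_k$ is locally free, as the charts show. Let $\cN_{Z_k/Q_k}$ be its dual.

\begin{proposition}\label{prop:normal}
The differential of $Q_k\to Q$ induces an $\Nm_\tau$-equivariant isomorphism
\[
\cN_{Z_k/Q_k}|_P\simeq R(V)\otimes\cO(-\partial).
\]
\end{proposition}
\begin{proof}
Work on the smooth variety $\widetilde P=U_k^{G_\tau}$, with its morphisms $f_j\colon\widetilde P\to U_j$ for $j\ge k$. Consider the cokernel of the infinitesimal action,
\[
\mathcal T_j=\operatorname{coker}\bigl(\mathfrak g\otimes\cO_{\widetilde P}\to\sHom(f_j^*\Omega^1_{U_j},\cO_{\widetilde P})\bigr),
\]
and let $\cN_j$ be the moving part of $(\mathcal T_j)_\tf$. The differentials give maps $\cN_k\to\cN_{k+1}\to\dots\to\cN_\ell$, equivariant for $\Nm_\tau\times T_k$.

We first identify the two ends. In a chart of type $\tau$, the sheaf $\mathcal T_k$ is the sum of $R_\tau\otimes\cO$ and of the tangent bundle of $B$. So $\cN_k$ is the pullback of the normal bundle. At the other end, let $0\to\mathcal K\to\mathcal H\to\cF\to0$ be the tautological sequence, with $\mathcal H=\cO(-\nu)^{\oplus N}$. The universal property of $Q$ gives $\sHom(f_\ell^*\Omega^1_Q,\cO)=\sHom_{\widetilde P}(\mathcal K,\cF)$. As $\sHom_{\widetilde P}(\mathcal H,\cF)=\mathfrak{gl}(N)\otimes\cO$ and $\sExt^1_{\widetilde P}(\mathcal H,\cF)=0$, we get $\mathcal T_\ell=\sExt^1_{\widetilde P}(\cF,\cF)$. So $\cN_\ell$ is the pullback of $R(V)$.

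We claim that, for $j>k$, the map $\cN_{j-1}\to\cN_j$ is injective with image $t_j\cN_j$. This is \'etale local on $\widetilde P$, and clear where $t_j\ne0$. Near a zero of $t_j$, we use a chart of $U_j$ of type $\sigma$, with $|\sigma|=j$, and write
\[
f_{j-1}=([g,x],b,t_j),\qquad f_j=([g,t_jx],b)
\]
as in \eqref{eq:step}. Let $\mu$ be the moment map on $R_\sigma$. The infinitesimal action at $x$ and the derivative of $\mu$ at $x$ form a complex
\[
\mathfrak g_\sigma\otimes\cO\xrightarrow{\ a\ }R_\sigma\otimes\cO\xrightarrow{\ a'\ }\mathfrak g_\sigma^\vee\otimes\cO .
\]
Both maps are linear in $x$. Hence, up to the tangent directions of $B$ and $\Af^1$, on which $G_\tau$ acts trivially,
\[
\mathcal T_{j-1}=\ker(a')/\operatorname{im}(a),\qquad\mathcal T_j=\ker(t_ja')/\operatorname{im}(t_ja),
\]
and the differential is induced by multiplication by $t_j$ on $R_\sigma\otimes\cO$. Now $t_j$ is not a zero divisor on $\widetilde P$. So the two kernels coincide, and the two images have the same saturation in this common kernel. Both torsion-free quotients are thus the same sheaf, and the map between them is multiplication by $t_j$. This proves the claim.

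It follows that $\cN_k=t_{k+1}\cdots t_\ell\cdot\cN_\ell$. Descending along the $T_k$-torsor $\widetilde P\to P$ gives the statement.
\end{proof}

The next result generalises \cite[Proposition 4.1]{Mark}.

\begin{corollary}\label{cor:markman}
The sheaves $V_{ij}$ that occur in $R(V)$ are locally free, and the pairings $V_{ij}\times V_{ji}\to\cO_P$ given by the Yoneda product and the trace are perfect.
\end{corollary}
\begin{proof}
These sheaves are direct summands of $R(V)$, which is locally free by Proposition \ref{prop:normal}. A map between vector bundles of equal rank on a smooth variety is an isomorphism if it is one in codimension one. So we may check perfectness over a discrete valuation ring of $P$. Let $K_{ij}$ be the direct image of $\Rd\sHom(\cF_i,\cF_j)$, localised there. Relative Serre duality gives $K_{ji}\simeq K_{ij}^\vee[-2]$. By the universal coefficient theorem, $H^1(K_{ji})\to H^1(K_{ij})^\vee$ is surjective with torsion kernel.
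\end{proof}

\subsection{Computation of the normal cone}
By Corollary \ref{cor:markman}, the $V_{ij}$ can be trivialised locally together with their pairings. Therefore $C(V)\subset R(V)$ is a locally trivial bundle over $P$ with fibre $C_\tau$. Being a cone, it can be twisted by a line bundle.

\begin{proposition}\label{prop:cone}
The isomorphism of Proposition \ref{prop:normal} identifies the restriction to $P$ of the normal cone to $Z_k$ in $Q_k$ with $C(V)\otimes\cO(-\partial)$.
\end{proposition}
\begin{proof}
Both are closed subschemes of the same vector bundle, and both are \'etale locally trivial over $P$ with fibre $C_\tau$. So they are reduced, and each is the closure of its restriction to $P\setminus\partial$. Near this open set, $Q_k\to Q$ is an open immersion. There the two cones have the same fibres, by Proposition \ref{prop:local}(1).
\end{proof}

\section{Global description of the exceptional divisors}\label{sec:global}

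We now pass from the normal cones to the divisors of $\hM$.

\subsection{Proof of Theorem \ref{thm:main}}
The group $G_\tau$ acts on the fibres of $\PP(C(V))\to P$. We take the semistable locus and apply Kirwan's procedure for this action. The outcome is a locally trivial bundle over $P$ with fibre $\Kir(\PP(C_\tau)^{ss})$, on which $\Nm_\tau$ acts. The stack of the Introduction is
\[
\II_\tau=\bigl[\Kir(\PP(C(V))^{ss})/\Nm_\tau^0\bigr]\longrightarrow[P/L_\tau]=\cX_\tau .
\]
It is \'etale locally trivial, with fibre $[\Kir(\PP(C_\tau)^{ss})/G_\tau]$. With Corollary \ref{cor:markman}, this gives (1).

Let $E_\tau\subset Q_{k-1}$ be the part of the exceptional divisor that lies over $G\times^{\Nm_\tau}P$, and let $\cD_\tau\subset\hM$ be its total transform. Proposition \ref{prop:cone} gives
\[
E_\tau\simeq G\times^{\Nm_\tau}\PP(C(V))^{ss};
\]
that semistability is the fibrewise one is seen from \eqref{eq:step}. Over a chart of type $\tau$ we have $U_{k-1}=(G\times^{G_\tau}C_\tau^\circ)\times B\times\Af^1$, and $E_\tau$ corresponds to the origin of $\Af^1$. The remaining blow-ups modify only the factor $C_\tau^\circ$, on which they are Kirwan's procedure for $G_\tau$. They therefore commute with restriction to $E_\tau$, and they induce on it the fibrewise procedure. We obtain
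\[
\cD_\tau\simeq\bigl[\bigl(G\times^{\Nm_\tau}\Kir(\PP(C(V))^{ss})\bigr)/G\bigr]\simeq[\II_\tau/\Gamma_\tau],
\]
which is (2). This stack is irreducible, because $P$ and $C_\tau$ are. As $\{t_k=0\}$ is the disjoint union of the $\cD_\tau$ with $|\tau|=k$, the opening assertions of the theorem follow from Proposition \ref{prop:smooth}.

The normal bundle of $E_\tau$ is the tautological line in $R(V)\otimes\cO(-\partial)$, and $\cO(\cD_\tau)$ is the pullback of $\cO(E_\tau)$. On $\cD_\tau$, the equations $t_j=0$ define $\partial$ for $j>k$, and the fibrewise exceptional divisors for $j<k$. This proves (3).

For (4), let $S\subset C_\tau\sslash G_\tau$ be the stable locus. It has dimension $c_\tau$, its complement has codimension at least two, and its symplectic form has weight $2$ for the dilations of $R_\tau$. So the canonical sheaf is generated by a volume form $\Omega$ of weight $c_\tau$. Near a general point of $\cD_\tau$, and up to a smooth factor, $\hM\to M(\vv)$ is \'etale locally
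\[
[(S\times\Af^1)/\Gm]\to C_\tau\sslash G_\tau,\qquad(x,t)\mapsto tx .
\]
If $\xi$ is the Euler vector field, then $\Omega$ pulls back to $t^{c_\tau}\Omega+t^{c_\tau-1}dt\wedge\iota_\xi\Omega$. This vanishes to order $c_\tau-1$ along $t=0$. \qed

\subsection{Proof of Corollary \ref{cor:two}}\label{sec:two}
For $m=2$, only the steps $k=3$ and $k=1$ have a non-empty centre, and we drop the step $k=2$. Let $\tau=\{(1,1),(1,1)\}$. Then $\cX_\tau$ is the blow-up of $M(\vv_0)^2$ along the diagonal, and $\Gamma_\tau=\bm\mu_2$. The group $G_\tau=\CC^\times$ acts with weights $(1,-1)$ on
\[
C_\tau=\{(x,y)\in V_{12}\oplus V_{12}^\vee\mid y(x)=0\}.
\]
So $O=C_\tau\sslash G_\tau$ is the cone over the incidence divisor in its Segre embedding, and $\II_\tau$ is a $\bm\mu_2$-gerbe over $\II$.

Near $t_1=0$, the variety $U_0/G$ is \'etale locally $(O\setminus0)\times B\times\Af^1$, and the copy of $\Gm$ attached to $t_1$ acts with weights $(2,0,-1)$. The quotient variety $U'$ is locally $\Bl_0O\times B$, hence smooth. Divide it by the other copy of $\Gm$. The stack $[U'/\Gm]$ has the same coarse space as $\hM$, and by Theorem \ref{thm:main}(2) the image of $\cD_\tau$ in it is the smooth divisor $[\II/\bm\mu_2]$.

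The stabilisers of $[U'/\Gm]$ lie in $\bm\mu_2$. Indeed, they are trivial where $t_3\ne0$; and a semistable tuple $(x_a)$ in $\mathfrak{sl}(2)$ has a non-zero quadratic invariant $\tr(x_ax_b)$. So the coarse space is locally the quotient of a smooth variety by an involution. Blowing up its reduced singular locus amounts to blowing up the fixed scheme before taking the quotient, and the result is smooth. The fixed scheme meets an invariant divisor in the fixed scheme of that divisor. Hence the strict transform of $\II/\bm\mu_2$ is $\widehat\II/\bm\mu_2$. \qed

\begin{remark}\label{rem:OG}
For $M_n$, these are O'Grady's three blow-ups, so $\widehat M=\widehat M_n$. Away from the deepest stratum, $\widehat M_n$ and $\widetilde M_n$ coincide, and the local form of $U'$ shows that they are the blow-up of $M_\tau$. Both therefore satisfy the hypothesis of Theorem \ref{thm:cat}.
\end{remark}

\section{Strongly crepant categorical resolutions}\label{sec:cat}

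This section proves Theorem \ref{thm:cat}. Write $M=M(\vv)$. A strongly crepant resolution inside $\Db(Y)$ is an admissible subcategory that contains $\pi^*\mathrm{Perf}(M)$, is a module over it, and has trivial relative Serre functor \cite[Section 3]{Kuz}. As $M$ is Gorenstein with trivial canonical bundle, its Serre functor is $[\dim Y]$. By Remark \ref{rem:OG}, it is thus enough to prove the first assertion.

The integer $r=m^2\vv_0^2/4$ is even and at least $4$. Let $I\subset\PP^{r-1}\times(\PP^{r-1})^\vee$ be the incidence divisor, and $O$ the cone over it. Along $M_\tau$, the variety $M$ is \'etale locally $O\times\Af^a$. We compactify $\Bl_0O$ to
\[
\oY=\PP_I(\cO\oplus\cO(-1,-1)),
\]
with exceptional section $I_0$ and section at infinity $I_\infty$. Since $\omega_I=\cO(1-r,1-r)$, the volume form of $O$ vanishes to order $r-2$ along $I_0$. The group of linear automorphisms of $O$ acts on $\oY$. It is an extension of $\mathrm{Aut}(I)=\PGL(r)\rtimes\bm\mu_2$ by $\Gm$, and its non-neutral component exchanges the two projections of $I$.

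We show that a subcategory as in the theorem gives a decomposition of $\Db(\oY)$ invariant under both components, and then that no such decomposition exists.

\subsection{Restriction to a slice}
\begin{proposition}\label{prop:slice}
Suppose that $\sD\subset\Db(Y)$ is admissible, contains $\cO_Y$, is stable under $\pi^*\mathrm{Perf}(M)$ and has Serre functor $[\dim Y]$. Then there is a semiorthogonal decomposition $\Db(\oY)=\langle\sK_0,\sD_0\rangle$ such that:
\begin{enumerate}
\item the objects of $\sK_0$ are supported on $I_0$;
\item $\Rd\Hom(D,D'\otimes\omega_{\oY}|_{(r-2)I_0})=0$ for all $D,D'\in\sD_0$;
\item all linear automorphisms of $O$ preserve the decomposition.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: a vanishing on $Y$.} Let $K$ be the divisor of the volume form of $M$ on $Y$, and $\Pi\colon\Db(Y)\to\sD$ the right adjoint of the inclusion. The Serre functor of $\sD$ is $\Pi(-\otimes\omega_Y)[\dim Y]$. So the volume form gives an endomorphism of the identity functor,
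\[
z_D\colon D\to\Pi(D\otimes\omega_Y)\simeq D .
\]
By Fitting's lemma, each object is the sum of one on which $z$ is invertible and one on which $z$ is nilpotent. There are no non-zero morphisms between objects of the two kinds. Those of the first kind form the kernel of the exact functor $\Pi(-\otimes\omega_Y|_K)$, which is therefore an orthogonal summand of $\sD$. It is stable under $\pi^*\mathrm{Perf}(M)$. It contains $\cO_Y$, because $z_{\cO_Y}\ne0$ and $\End(\cO_Y)=\CC$. We replace $\sD$ by this summand.

Choose classical generators $A$ of $\sD^\perp$ and $D$ of $\sD$. Since $\sD$ is stable under $\pi^*\mathrm{Perf}(M)$,
\begin{equation}\label{eq:van}
\Rd\pi_*A=0,\qquad\Rd\pi_*\Rd\sHom(D,A)=0,\qquad\Rd\pi_*\Rd\sHom(D,D\otimes\omega_Y|_K)=0.
\end{equation}

\emph{Step 2: slices.} Shrink $M$ around the generic point of $M_\tau$, so that $\pi$ is the blow-up of $M_\tau$. Let $\widehat O$ be the spectrum of the complete local ring of $O$ at the vertex, and $\widehat Y$ its blow-up at the closed point. A \emph{slice} at $x\in M_\tau$ is a morphism $\theta\colon\widehat O\to M$ obtained by restricting an isomorphism between the formal germs $(O\times\Af^a,0)$ and $(M,x)$. Then $\widehat Y=Y\times_M\widehat O$, and this base change is Tor-independent.

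The pullbacks $A_\theta$ and $D_\theta$ together generate $\Db(\widehat Y)$, since $\widehat Y$ is regular and affine over $Y$. They satisfy \eqref{eq:van}. So the thick subcategories that they generate form a decomposition $\Db(\widehat Y)=\langle\sK_\theta,\sD_\theta\rangle$, and $\sK_\theta$ is supported on $I_0$.

The flat morphism $\widehat Y\to\oY$ identifies the complexes supported on $I_0$, and preserves morphisms between these and arbitrary complexes. We may therefore view $\sK_\theta$ as a subcategory of $\Db(\oY)$. Its inclusion has a left adjoint, namely pullback followed by projection, and its left orthogonal consists of the objects whose pullback lies in $\sD_\theta$. This gives a decomposition with properties (1) and (2). For (3), it suffices to prove that $\sK_\theta$ does not depend on $\theta$.

\emph{Step 3: rigidity} (compare \cite{KO}). Let $S$ be a smooth connected affine variety. Consider a family of slices $\theta_s$, $s\in S$, given by a morphism to $M$ from the spectrum of the completion of $\cO(O\times S)$ along $0\times S$, under which $M_\tau$ has preimage $0\times S$. Fix $s_0\in S$. The complexes
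\[
\Rd\Hom(D_{\theta_s},A_{\theta_{s_0}})\quad\text{and}\quad\Rd\Hom(D_{\theta_{s_0}},A_{\theta_s})
\]
are the fibres of two perfect complexes on $S$, because in each case the second argument is supported on $I_0\times S$. They vanish at $s_0$, hence near $s_0$. This gives both inclusions between $\sK_{\theta_s}$ and $\sK_{\theta_{s_0}}$. So $\sK_{\theta_s}$ is constant on $S$.

\emph{Step 4: monodromy.} Take two slices at $x$. In the coordinates that define the first, the second reads $(\varphi,f)\colon\widehat O\to O\times\Af^a$. As the change of coordinates preserves the singular locus $0\times\Af^a$, the map $\varphi$ is an automorphism of $\widehat O$. The family $(\lambda^{-1}\circ\varphi\circ\lambda,\lambda f)$ extends over $\lambda\in\Af^1$, and its value at $\lambda=0$ is $(\varphi_0,0)$, with $\varphi_0$ linear. By Step 3, $\sK_\theta$ depends only on $x$ and on the order that $\theta$ puts on the two projections of $\pi^{-1}(x)\simeq I$.

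By Theorem \ref{thm:main}(2), read as in Section \ref{sec:two}, $\pi^{-1}(M_\tau)$ is the quotient of the incidence bundle in $\PP(V_{12})\times\PP(V_{21})$ by an involution that exchanges the factors. So the pairs formed by a point $x$ and an order are the points of an open subset of $\cX_\tau$. The \'etale charts of $M$ provide families of slices over \'etale neighbourhoods of these points, so $\sK_\theta$ is locally constant on this open set. Since $\cX_\tau$ is irreducible, it is constant.
\end{proof}

\subsection{The numerical obstruction}
The parity of $r$ is essential in what follows. Kuznetsov and Smirnov \cite{KS} found an $\mathrm{Aut}(I)$-invariant rectangular Lefschetz collection on $I$, which is full for odd $r$ and leaves a residual category for even $r$. We show that for even $r$ no other choice of subcategory helps.

Choose a symplectic form on $\CC^r$. Then $I$ is the variety of pairs of orthogonal lines $(l_1,l_2)$. The exchange $g$ of $l_1$ and $l_2$ lifts to a linear involution of $O$, which commutes with the dilation action of $\Gm$. Let $\Gamma$ be $\{1\}$ or $\langle g\rangle$. An admissible subcategory $\sA\subset\Db(\oY)$ preserved by $\Gamma\times\Gm$ induces admissible subcategories $\sA^\Gamma$ and $\sA^{\Gamma\times\Gm}$ of the equivariant derived categories, compatibly with semiorthogonal decompositions \cite{Ela}.

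\begin{lemma}\label{lem:ambient}
There is a smooth projective variety $\oY'$ with a $\Gamma\times\Gm$-equivariant morphism to $\oY$, such that pullback is fully faithful and $[\oY'/\Gamma]$ has a full strong exceptional collection of $\Gm$-equivariant bundles.
\end{lemma}
\begin{proof}
The variety $F$ of isotropic flags $l\subset W\subset\CC^r$, with $\dim l=1$ and $\dim W=2$, is a projective bundle over $\PP^{r-1}$. Let $\mathcal W$ be its tautological plane bundle, and $I'=\PP(\mathcal W)\times_F\PP(\mathcal W)$. The natural morphism $I'\to I$ is a $\PP^1$-bundle followed by a birational morphism of smooth varieties, so pullback is fully faithful. Set $\oY'=\oY\times_II'$.

Build the standard full exceptional collection of line bundles along the tower $\oY'\to I'\to F\to\PP^{r-1}$. On $I'$, use the blocks given by $\cO$, $\cO(1,0)\otimes H$, $\cO(0,1)\otimes H$ and $\cO(1,1)\otimes H^2$, with $H$ sufficiently ample on $F$. At the other two stages, twist the relative $\cO(1)$ by a sufficiently ample $g$-invariant bundle from the base. By Serre vanishing, the collection is strong. It is permuted by $g$, and two members exchanged by $g$ are orthogonal. On $[\oY'/\langle g\rangle]$, take the sum of each exchanged pair and both linearisations of each invariant member.
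\end{proof}

Hochschild homology and $K_0$ are additive in semiorthogonal decompositions. So the lemma implies
\begin{equation}\label{eq:K0}
\HH_*(\sA^\Gamma)=K_0(\sA^\Gamma)\otimes\CC,\qquad K_0(\sA^\Gamma)=K_0(\sA^{\Gamma\times\Gm})/(q-1),
\end{equation}
where $q$ is the character by which $\Gm$ acts on the conormal bundle of $I_0$.

\begin{lemma}\label{lem:rank}
For $\sA$ preserved by $\langle g\rangle\times\Gm$, we have $2\rk K_0(\sA^{\langle g\rangle})=\rk K_0(\sA)+3\tr(g|K_0(\sA))$.
\end{lemma}
\begin{proof}
An equivariant generator presents $\sA$ by a smooth proper dg algebra with an action of $g$, and $\sA^{\langle g\rangle}$ by the crossed product. The Hochschild homology of the latter is $\HH_*(\sA)^g\oplus\HH_*(\sA,g)^g$, where the second term has coefficients in the graph of $g$; moreover $g$ acts trivially on $\HH_*(\sA,g)$ (see \cite{GJ}). By the Lefschetz formula for smooth proper dg algebras \cite{Lunts}, the Euler characteristic of $\HH_*(\sA,g)$ is the supertrace of $g$ on $\HH_*(\sA)$. Now take Euler characteristics and use \eqref{eq:K0}.
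\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cat}]
Suppose that a subcategory as in the statement exists, and take $\langle\sK_0,\sD_0\rangle$ from Proposition \ref{prop:slice}. Set
\[
e_\Gamma=\rk K_0([I/\Gamma]),\qquad\kappa_\Gamma=\rk K_0(\sK_0^\Gamma),\qquad\cL=\omega_{\oY}(-(r-2)I_0).
\]
The group $\Gm$ acts on $\cL|_{I_0}$ by $q^{r-1}$ and on $\cL|_{I_\infty}$ by $q^{-1}$. Away from $I_\infty$, the volume form trivialises $\cL$, up to a character of $\Gamma\times\Gm$. So tensoring with $\cL$ preserves $\sK_0$, and hence $\sD_0$. We compute its determinant on the $\Gamma\times\Gm$-equivariant Grothendieck groups, tensored with $\mathbb Q(q)$.

On $\oY$, restriction to $I_0\sqcup I_\infty$ is an isomorphism on these groups. So the determinant is $\pm q^{(r-1)e_\Gamma-e_\Gamma}$. On $\sK_0$, the bundle $\cL$ acts as a character, and the determinant is $\pm q^{(r-1)\kappa_\Gamma}$ by \eqref{eq:K0}.

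On $\sD_0$, Serre duality and Proposition \ref{prop:slice}(2) give
\[
\chi(D,D'\otimes\cL)(q)=\chi(D,D'\otimes\omega_{\oY})(q)=\chi(D',D)(q^{-1}),
\]
where $\chi$ is the character of $\Gm$ on $\Rd\Hom(-,-)^\Gamma$. If $\Delta(q)$ is the Gram determinant of $\chi$, the determinant of $\cL$ is therefore $\Delta(q^{-1})/\Delta(q)$. By Lemma \ref{lem:ambient} and Proposition \ref{prop:det} in the Appendix, it equals $1$.

Comparing the three determinants, we get
\[
(r-2)e_\Gamma=(r-1)\kappa_\Gamma
\]
for both choices of $\Gamma$. Apply Lemma \ref{lem:rank} to $\sK_0$ and to the pullback of $\Db(I)$. The cohomology of $I$ is algebraic and $I^g=\PP^{r-1}$, so $g$ has trace $r$ on $K_0(I)$. We find
\[
(r-1)\tr(g|K_0(\sK_0))=(r-2)r=(r-1)^2-1 .
\]
The trace is an integer, so $r-1$ divides $1$. This contradicts $r\ge4$.
\end{proof}

The only value that the last equation allows is $r=2$, which is the case of O'Grady's crepant resolution.

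\section{Appendix}

Here we prove the algebraic statement used at the end of Section \ref{sec:cat}. The notation is independent of the rest of the paper.

Let $A$ be the endomorphism algebra of a strong exceptional collection, with a $\ZZ$-grading in which the idempotents of the collection have degree zero. We call this grading the \emph{weight}, and denote it by $|\cdot|$. Weights of both signs are allowed. For complexes of finite-dimensional graded modules, set $\chi(x,y)=\sum(-1)^pq^w\dim\Ext^p(x,y)_w$.

\begin{proposition}\label{prop:det}
Let $\sA$ be an admissible subcategory of the bounded derived category of finite-dimensional graded $A$-modules, stable under shifts of the weight. Then $K_0(\sA)$ is a free $\ZZ[q^{\pm1}]$-module, and the Gram determinant of $\chi$ on it is $\pm1$.
\end{proposition}

It is easy to see that the determinant is a unit $\pm q^k$; the content is that $k=0$. The proof uses a chain-level form of the fact that an iterated trace can be computed in either order, an idea that we take from \cite{BN,CP}.

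\begin{proof}
\emph{Step 1: a finite model.} The module $K_0(\sA)$ is a summand of a free module of finite rank, so it is free \cite{Swan}. Choose bounded complexes of graded projective modules $X_1,\dots,X_n\in\sA$ whose classes form a basis. Adding $X\oplus X[1]$ to $X_1$ for a generator $X$, we may assume that they generate $\sA$ under cones, shifts and direct summands. Summands are then unnecessary, since a dense triangulated subcategory with the same $K_0$ is the whole category \cite{Tho}.

Let $B=\End^\bullet_A(\bigoplus X_i)$. It is a finite-dimensional dg algebra with a weight grading and idempotents $e_1,\dots,e_n$. By additivity, as in \eqref{eq:K0}, their classes form a basis of $\HH_*(B)$. The diagonal bimodule of $A$ has a finite resolution by external products of graded projective modules. Restricting it to the $X_i$ and using admissibility, we see that the bimodule $B$ is a finite iterated cone of external products of perfect graded $B$-modules, and hence of shifts of the $Be_i\otimes_\CC e_jB$.

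Let unadorned tensor products be over $\bigoplus\CC e_i$. Resolving the kernel of $B\otimes B\to B$ by such an iterated cone, we get a quasi-isomorphism of graded dg bimodules
\[
\varepsilon\colon P=B\otimes V\otimes B\longrightarrow B .
\]
Here $V$ has a finite ordered homogeneous basis, and the differential of each basis vector involves only earlier ones. The basis begins with cycles $\one_i\in e_iVe_i$ of degree and weight zero, with $\varepsilon(\one_i)=e_i$. Set $\one=\sum\one_i$.

Let $C(q)$ and $V(q)$ be the matrices of graded Euler characteristics of the $e_iBe_j$ and of the $e_iVe_j$. The first is the transposed Gram matrix. From $P\otimes_BBe_j\simeq Be_j$ we get $V(q)C(q)=1$. Hence $\det C(q)=\pm q^k$, and logarithmic differentiation gives
\begin{equation}\label{eq:k}
k=\tr\bigl(V(1)C'(1)\bigr),\qquad\tr\bigl(V'(1)C(1)+V(1)C'(1)\bigr)=0 .
\end{equation}
The complex $P_\natural=P/[B,P]=\bigoplus e_iVe_j\otimes e_jBe_i$ computes $\HH_*(B)$. So the span $J$ of the cycles $\one_i\otimes e_i$ has acyclic quotient $P_\natural/J$. A bimodule endomorphism $f$ of $P$ induces an endomorphism $f_\natural$ of $P_\natural$.

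\emph{Step 2: two partial traces.} Let $\alpha$ be a bimodule endomorphism of $P\otimes_BP$, not necessarily closed. For $u,v\in V$ and $b\in B$, write
\[
\alpha(u\otimes b\otimes v)=\sum a_1\otimes v'\otimes a_2\otimes u'\otimes a_3 .
\]
Define two endomorphisms of $P_\natural$ by
\begin{align*}
\phi_\alpha(u\otimes z)&=\sum_{b,v}\pm\,v^*(v')\,b^*(za_1)\ u'\otimes a_3a_2,\\
\psi_\alpha(v\otimes z)&=\sum_{u,b}\pm\,u^*(u')\,b^*(a_3z)\ v'\otimes a_2a_1 .
\end{align*}
The sums run over homogeneous bases, stars denote the dual bases, and the signs follow the Koszul rule. The identities below use only associativity and the contraction of tensors. They hold in any symmetric monoidal category, so they may be checked ignoring signs.

First, $\phi_\id=\psi_\id=\id$. Second, the two supertraces agree:
\[
Z(\alpha):=\str\phi_\alpha=\str\psi_\alpha=\sum_{u,b,v}\pm\,u^*(u')\,v^*(v')\,b^*(a_3a_2a_1).
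\]
Third, for a bimodule endomorphism $f$ of $P$, and with $\pm=(-1)^{\deg f\deg\alpha}$,
\begin{equation}\label{eq:nat}
\begin{aligned}
\phi_{\alpha(f\otimes1)}&=\phi_\alpha f_\natural,&\phi_{(1\otimes f)\alpha}&=f_\natural\phi_\alpha,&\phi_{(f\otimes1)\alpha}&=\pm\phi_{\alpha(1\otimes f)},\\
\psi_{\alpha(1\otimes f)}&=\psi_\alpha f_\natural,&\psi_{(f\otimes1)\alpha}&=f_\natural\psi_\alpha,&\psi_{(1\otimes f)\alpha}&=\pm\psi_{\alpha(f\otimes1)}.
\end{aligned}
\end{equation}
To verify these, note that a term $x\otimes w\otimes y$ of $f(v)$ contributes $w\otimes yzx$ to $f_\natural(v\otimes z)$, and use $\sum_bybx\otimes b^*(-)=\sum_bb\otimes b^*(y(-)x)$.

The differential of $P$ is the sum of the one induced by $B$ and of a bimodule endomorphism of degree one. The formulas for $\phi$ and $\psi$ are compatible with the former by construction, and with the latter by \eqref{eq:nat}. Hence
\[
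\phi_{[d,\alpha]}=[d,\phi_\alpha],\qquad\psi_{[d,\alpha]}=[d,\psi_\alpha],\qquad Z([d,\alpha])=0 .
\]

\emph{Step 3: a homotopy invariant.} If $dv=\sum x\otimes w\otimes y$, set $\xi(v)=\sum|x|\,x\otimes w\otimes y$. This bimodule endomorphism of $P$ is closed, since it is the commutator with $d$ of the weight operator of the left factor $B$. As $\xi_\natural$ vanishes on $J$ and $P_\natural/J$ is acyclic, we can write $\xi_\natural=[d,\eta]$, with $\eta$ of degree zero and $\eta|_J=0$.

Let $H$ be the bimodule endomorphism of $P\otimes_BP$ that multiplies $u\otimes b\otimes v$ by $|u|+|b|$. Because $d$ preserves the total weight, $[d,H]=\xi\otimes1-1\otimes\xi$. For $\alpha$ of degree zero, set
\[
\Theta(\alpha)=Z(\alpha H)-\str(\phi_\alpha\eta)+\str(\psi_\alpha\eta).
\]
This vanishes on boundaries. Indeed, for $\gamma$ of degree $-1$,
\[
Z([d,\gamma]H)=Z(\gamma[d,H])=\str\bigl((\phi_\gamma-\psi_\gamma)\xi_\natural\bigr)=\str\bigl((\phi_{[d,\gamma]}-\psi_{[d,\gamma]})\eta\bigr).
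\]
Moreover $\Theta(\id)=\str\phi_H$ is the supertrace of the total weight on $P_\natural$, which is zero by \eqref{eq:k}. So $\Theta(\alpha)=0$ for every closed $\alpha$ homotopic to the identity.

\emph{Step 4: two more representatives of the identity.} For a basis vector $v$, let $P_{<v}$ be the dg subbimodule generated by the earlier ones. There is a closed bimodule map $\Delta\colon P\to P\otimes_BP$ with
\[
(1\otimes\varepsilon)\Delta=\id,\qquad\Delta(v)-v\otimes\one\in P_{<v}\otimes_BP .
\]
We construct it by induction. The element $\Delta(dv)-dv\otimes\one$ is a cycle in the kernel of $1\otimes\varepsilon$ on $P_{<v}\otimes_BP$. This kernel is acyclic, so the cycle is $dw$ for some $w$ in it, and we set $\Delta(v)=v\otimes\one+w$.

Let $\alpha=\Delta\circ(\varepsilon\otimes1)$. It is homotopic to the identity, because $P\otimes_BP$ is semi-free and the two maps have the same composite with the quasi-isomorphism $\varepsilon\otimes\varepsilon$. Substituting $\alpha(u\otimes b\otimes v)=\varepsilon(u)b\,\Delta(v)$ in the definitions gives $\psi_\alpha=((1\otimes\varepsilon)\Delta)_\natural=\id$. In $\phi_\alpha$, the factor $v^*(v')$ retains only the term $v\otimes\one$ of $\Delta(v)$, so that
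\[
\phi_\alpha(u\otimes z)=\pm\sum_{i,j}V_{ij}(1)\,\str\bigl(b\mapsto z\varepsilon(u)b\ \big|\ Be_i\bigr)\ \one_j\otimes e_j .
\]
Thus $\phi_\alpha$ has image in $J$, and $\str(\phi_\alpha\eta)=0$. The same formula with a factor $|u|+|b|$ gives $\phi_{\alpha H}$. Its supertrace may be computed on $J$, where $u=\one_j$ and $z=e_j$; it equals $\sum V_{ij}(1)C'_{ji}(1)=k$. Therefore
\begin{equation}\label{eq:first}
0=\Theta(\alpha)=k+\str\eta .
\end{equation}

Exchanging left and right, we construct $\Delta'$ with $(\varepsilon\otimes1)\Delta'=\id$ and $\Delta'(u)-\one\otimes u\in P\otimes_BP_{<u}$. Let $\alpha'=\Delta'\circ(1\otimes\varepsilon)$, which is again homotopic to the identity. This time $\phi_{\alpha'}=\id$, while $\psi_{\alpha'}$ and $\psi_{\alpha'H}$ have image in $J$. The supertrace of $\psi_{\alpha'H}$ is the signed sum of $|u|+|b|$ over the basis vectors $u\in e_iVe_j$ and $b\in e_jBe_i$, which vanishes by \eqref{eq:k}. Hence
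\[
0=\Theta(\alpha')=-\str\eta .
\]
Together with \eqref{eq:first}, this gives $k=0$.
\end{proof}

\end{document}
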